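\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{observation}{Observation}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{The Capacity of Symmetric Private Information Retrieval\\ with Mismatched Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In symmetric private information retrieval (SPIR), a user obtains one of $K$ messages from $N$ servers. No server learns which message it is, and the user learns nothing about the others. The servers need common randomness for this, and we study systems in which the randomness and the messages are stored differently. Suppose the messages use an $(N,M)$-MDS code and the randomness uses an $(N,J)$-MDS code. The capacity was known for $J=M$ and for $J=1$. We determine it for all $J$. It is
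$C=\left(1-\frac JN\right)\left(1+\frac{M-J}{N}\left(1+\frac MN+\cdots+\left(\frac MN\right)^{K-2}\right)\right)^{-1}$
when $J<M$, and $C=1-\frac JN$ when $J\ge M$. The converse covers all MDS codes and all schemes, and Reed--Solomon codes attain it with zero error.

\vspace{0.1in}
The same method applies to uncoded messages with replicated randomness. It gives the exact storage--download tradeoff of SPIR under uncoded placement. It also gives the capacities $\frac{2}{N+1}$ for storage on a path and $\frac{2(N-1)}{N^2}$ for storage on a cycle, which closes two gaps left by Meel and Ulukus. In each setting the minimum amount of randomness is $\frac1C-1$ symbols per message symbol.
\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{chor} lets a user fetch one of $K$ messages from $N$ servers while hiding its index from each server. For long messages the download dominates the communication. The figure of merit is then the capacity, the largest number of desired symbols per downloaded symbol. When every server holds every message, Sun and Jafar \cite{SJ} showed that the capacity is $\left(1+\frac1N+\cdots+\frac1{N^{K-1}}\right)^{-1}$. Three departures from this model meet in the present paper: data privacy, limited storage, and the placement of common randomness.

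We begin with data privacy. Symmetric PIR (SPIR) \cite{gertner} also requires that the user learn nothing about the undesired messages. This is possible only if the servers share randomness that is hidden from the user. With everything replicated, the SPIR capacity is $1-\frac1N$ for all $K\ge2$ \cite{SJspir}. A related constraint, secrecy against an eavesdropper on $E$ links, was solved for replicated messages in \cite{WSSeav}.

Limited storage is the second departure. For messages stored with an $(N,M)$-MDS code, the PIR capacity is $\left(1+\frac MN+\cdots+(\frac MN)^{K-1}\right)^{-1}$ \cite{BUcoded}. If each server keeps an uncoded fraction $\frac tN$ of the data, the optimal download cost is $1+\frac1t+\cdots+\frac1{t^{K-1}}$ \cite{AKT}. In graph-based storage, the servers are vertices and each message is kept at the two ends of an edge \cite{RTY,SGT}. The PIR capacity is $\frac2N$ for the path \cite{kong} and $\frac2{N+1}$ for the cycle \cite{BUcycle}.

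Once the messages are not replicated, one has to say where the randomness is stored. Wang and Skoglund \cite{WS} store it with the same $(N,M)$-MDS code as the messages and obtain the capacity $1-\frac MN$. Wang, Sun and Skoglund \cite{WSSmis} introduced the \emph{mismatched} problem, in which the randomness has its own $(N,J)$-MDS code. They solved the extreme case $J=1$, where the randomness is replicated, and found a strictly larger capacity. To our knowledge, the other values of $J$ have remained open. Meel and Ulukus \cite{MU} recently studied graph-based messages with replicated randomness. For paths and cycles they proved
\begin{equation}\label{eq:MU}
\frac{2}{N+\frac N{N-1}}\le C_{\rm path}\le\frac2{N+\frac2{N-1}},\qquad
\frac{2}{N+1+\frac N{N-1}}\le C_{\rm cycle}\le\frac2{N+1+\frac1{N-1}},
\end{equation}
and they found the exact value for the path on three vertices.

Our main contribution is the capacity of the mismatched MDS problem for all $N,K,M,J$, together with the minimum amount of randomness. We also settle both cases of \eqref{eq:MU} for every $N$, and we find the SPIR storage--download tradeoff for uncoded placement. All three converses come from one inequality, Lemma~\ref{lem:master}. On the achievability side, the difficulty for $1<J<M$ is that the interference lies in a code of dimension $M$, while the servers hold only codewords of dimension $J$. We build the larger noise from the smaller by local operations and without waste (Lemma~\ref{lem:B}). For replicated randomness we give a conversion from any linear PIR scheme to an SPIR scheme (Lemma~\ref{lem:mask}).

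\subsection{Notations}
We write $[m:n]=\{m,\dots,n\}$, $x^+=\max(x,0)$ and $X_{\mathcal I}=(X_i)_{i\in\mathcal I}$. The tuple of all messages is $W$, and $W_{\bar k}$ omits the $k$-th. Entropies are in $q$-ary units. The space of polynomials over $\Fq$ of degree less than $m$ is $\calP_m$, and $GL_m$ is the group of invertible $m\times m$ matrices over $\Fq$.

\section{Problem Setup}
There are $K\ge2$ independent messages $W_1,\dots,W_K$, each uniform on $\Fq^L$. Server $n\in[1:N]$ holds a function $Z_n$ of the messages and a share $S_n$ of the common randomness. The tuple $S=S_{[1:N]}$ is independent of $W$, and its relative size is $\rho=H(S)/L$. We consider three forms of storage.
\begin{itemize}
\item {\it MDS storage.} Each message is cut into blocks of $M$ symbols, and each block is encoded with a linear $(N,M)$-MDS code. The randomness consists of uniform codewords of a linear $(N,J)$-MDS code. Server $n$ holds the $n$-th symbol of every codeword. Here $1\le M,J\le N-1$ and $q\ge N$.
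\item {\it Uncoded storage.} Each message symbol is stored on a nonempty set of servers. The placement may be optimized, subject to at most $\mu KL$ message symbols per server, where $\frac1N\le\mu\le1$. Every server holds $S$.
\item {\it Path and cycle storage.} Message $W_k$ is stored on servers $k$ and $k+1$, and $N\ge3$. On the path $K=N-1$. On the cycle $K=N$, with indices taken modulo $N$. Every server holds $S$.
\end{itemize}

The user has private randomness $F$, independent of $(W,S)$. To retrieve $W_k$, it sends server $n$ a query $Q_n^{[k]}$ determined by $F$. The answer $A_n^{[k]}$ is a fixed function of $(Q_n^{[k]},Z_n,S_n)$. With $A^{[k]}=A^{[k]}_{[1:N]}$, we require for all $k$ and $n$:
\begin{align}
&\text{[User privacy]} && Q_n^{[k]}\text{ has the same distribution as }Q_n^{[1]},\label{eq:up}\\
&\text{[Data privacy]} && I(W_{\bar k};A^{[k]}\mid F)=0,\label{eq:dp}\\
&\text{[Correctness]} && H(W_k\mid A^{[k]},F)=o(L).\label{eq:corr}
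\end{align}
By \eqref{eq:up}, $d_n=H(A_n^{[k]}\mid Q_n^{[k]})$ does not depend on $k$. The download is $D=\sum_nd_n$, and the rate is $L/D$. The capacity is the supremum of the rates achievable as $L\to\infty$. For MDS storage, the supremum also runs over the two codes. All schemes below have zero error and download a fixed number of symbols, so they can be repeated to make $L$ large.

\section{Main Results}
\begin{theorem}\label{thm:mds}
The capacity of SPIR with $(N,M)$-MDS coded messages and $(N,J)$-MDS coded randomness is
\begin{equation}\label{eq:main}
C=\begin{cases}
\left(1-\frac JN\right)\left(1+\frac{M-J}N\left(1+\frac MN+\cdots+\left(\frac MN\right)^{K-2}\right)\right)^{-1},&\text{when }J<M;\\[4pt]
1-\frac JN,&\text{when }J\ge M.
\end{cases}
\end{equation}
No pair of MDS codes allows a higher rate. Reed--Solomon codes with the same evaluation points attain $C$.
\end{theorem}

\begin{theorem}\label{thm:uncoded}
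For uncoded storage with $\mu=t/N$ and $t\in[1:N]$, the capacity $C$ satisfies
\begin{equation}\label{eq:phi}
\frac1C=\varphi(t):=1+\frac1t+\cdots+\frac1{t^{K-1}}+\frac1{(N-1)\,t^{K-1}}.
\end{equation}
Between consecutive such values of $\mu$, $1/C$ is linear in $\mu$.
\end{theorem}

\begin{theorem}\label{thm:graph}
For all $N\ge3$, we have $C_{\rm path}=\frac2{N+1}$ and $C_{\rm cycle}=\frac{2(N-1)}{N^2}$.
\end{theorem}

\begin{theorem}\label{thm:rho}
In each setting above, every SPIR scheme has $\rho\ge\frac1C-1-o(1)$, whatever its rate. The capacity is achievable with $\rho$ equal to, or tending to, $\frac1C-1$.
\end{theorem}

\begin{observation}
Setting $J=M$ in \eqref{eq:main} recovers \cite{WS}, and setting $J=1$ recovers \cite{WSSmis}. For $N=4$, $M=3$ and $K=2$, the capacities at $J=1,2,3$ are $\frac12,\frac25,\frac14$.
\end{observation}

\begin{observation}
Let $r=M/N$. For $J\le M$, summing the series in \eqref{eq:main} gives
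\begin{equation}\label{eq:mix}
\frac1C=(1-r^{K-1})\,\frac N{N-M}+r^{K-1}\,\frac N{N-J}.
\end{equation}
At $J=0$ the right side is the PIR cost of \cite{BUcoded}. Data privacy therefore adds exactly $r^{K-1}\frac J{N-J}$ to the cost. For $J\ge M$ the randomness code alone determines the capacity.
\end{observation}

\begin{observation}\label{obs:eav}
Let the messages be Reed--Solomon coded and the randomness replicated. Replace \eqref{eq:dp} by the requirement that the queries and answers of any $E\in[1:N-1]$ servers be independent of $W$. The capacity of this eavesdropper problem is \eqref{eq:main} with $J=E$ (see Remark~\ref{rem:eav}). This answers, for non-colluding servers, the question on coded databases raised in \cite{WSSeav}.
\end{observation}

\begin{observation}
The last term of \eqref{eq:phi} is the excess over the PIR cost of \cite{AKT}. Running the SPIR scheme of \cite{SJspir} separately on each set of $t\ge2$ servers would cost $\frac t{t-1}$, which exceeds $\varphi(t)$ whenever $t<N$.
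\end{observation}

\begin{observation}
For the cycle, the upper bound in \eqref{eq:MU} is the capacity. For paths with $N\ge4$, the capacity lies strictly between the two bounds.
\end{observation}

\section{Achievability when $J<M$}\label{sec:ach1}
Fix distinct $\alpha_1,\dots,\alpha_N\in\Fq$. Each message is a list of polynomials in $\calP_M$, and the randomness is a list of independent uniform polynomials in $\calP_J$. Server $n$ stores their values at $\alpha_n$.

The download is arranged in \emph{rows}, each with one symbol from every server. Each row has a uniformly random \emph{row polynomial}. The \emph{plain} servers of the row return its value. The \emph{loaded} servers return its value plus a desired symbol. Rows that carry interference need $M$ plain servers, while rows without interference need only $J$. The pattern of message sums is that of Banawan and Ulukus \cite{BUcoded}, and the random mixing used for privacy follows \cite{SJT}.

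\subsection{Example: $K=2$, $N=4$, $M=3$, $J=2$}
Each message has $16$ polynomials, so $L=48$. Let $a_i$, $b_i$ and $g_i$ be privately mixed polynomials of $W_1$, $W_2$ and the randomness, and suppose $W_1$ is desired. Three typical rows are shown below. Server $n$ evaluates its entry at $\alpha_n$, and each $a_*$ stands for some $a_i$.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Server 1&Server 2&Server 3&Server 4\\\hline
$b_1+z_1$&$b_1+z_1$&$b_1+z_1$&$a_*+b_1+z_1$\\
$a_*+b_2+z_2$&$b_2+z_2$&$b_2+z_2$&$b_2+z_2$\\\hline
$g_4$&$g_4$&$a_*+g_4$&$a_*+g_4$\\\hline
\end{tabular}
\end{center}
The $b_i$ are quadratic and the $g_i$ are linear, so one $g_i$ cannot hide one $b_i$. We let two rows share three of them:
\[
z_1=g_1+xg_2,\qquad z_2=g_2+xg_3.
\]
The map $(g_1,g_2,g_3)\mapsto(z_1,z_2)$ is a bijection from $\calP_2^3$ to $\calP_3^2$. Hence $z_1$ and $z_2$ are independent uniform quadratics, and each server can compute their values from its own share.

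We use $12$ rows of the first kind and $18$ of the second, and spread the loaded positions evenly. Each server then returns $9$ symbols of noise alone, $9$ involving only $W_1$, $9$ involving only $W_2$, and $3$ involving both. This pattern is symmetric in the two messages. The user recovers $12+36=48$ values, three for each $a_i$, from $120$ downloaded symbols. The rate is $\frac25$, and $72$ random symbols are used.

\subsection{Building the noise}
\begin{lemma}\label{lem:B}
For $1\le J\le M$ there is a $J\times M$ polynomial matrix $\mathbf B(x)$ such that $g\mapsto\mathbf Bg$ is a bijection from $\calP_J^M$ to $\calP_M^J$. Moreover, $\mathbf B(\alpha)$ has rank $J$ for every $\alpha\in\Fq$.
\end{lemma}
\pf Partition the integers $[0:JM-1]$ in two ways:
\[
I_i=[iJ:(i+1)J-1]\quad(0\le i<M),\qquad T_a=[aM:(a+1)M-1]\quad(0\le a<J).
\]
Since $J\le M$, each $I_i$ meets one $T_a$ or two consecutive ones. Put $\mathbf B_{a,i}=0$ if $I_i\cap T_a=\emptyset$. Otherwise put $\mathbf B_{a,i}=x^{s(a,i)}$, where
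\[
s(a,i)=\min\{(iJ-aM)^+,\,M-J\}.
\]
As $s(a,i)\le M-J$, the matrix $\mathbf B$ maps $\calP_J^M$ into $\calP_M^J$.

Call the coefficient of $x^e$ in $g_i$ the \emph{variable} $(i,e)$, and the coefficient of $x^m$ in $(\mathbf Bg)_a$ the \emph{position} $(a,m)$. The map has a square $0/1$ matrix. Consider the bipartite graph that joins each variable to the positions where it occurs. If $I_i\subset T_a$, then $(i,e)$ occurs only at $(a,iJ-aM+e)$. If $I_i$ meets both $T_a$ and $T_{a+1}$, then $(i,e)$ occurs exactly at $(a,M-J+e)$ and $(a+1,e)$.

For each $a$, at most one interval $I_i$ meets both $T_a$ and $T_{a+1}$. So each position $(a,m)$ is linked through a variable to at most one position in level $a+1$ and at most one in level $a-1$. The graph therefore consists of paths with pendant variables attached, and it is a forest.

The graph also has a perfect matching. If $I_i\subset T_a$, match each $(i,e)$ to its only position. If $I_i$ has $u$ elements in $T_a$ and $J-u$ in $T_{a+1}$, match $(i,e)$ to $(a+1,e)$ when $e<J-u$, and to $(a,M-J+e)$ otherwise. In both cases the variables of $g_i$ are matched onto the positions $(a',m)$ with $a'M+m\in I_i$. These sets partition the positions.

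A forest has at most one perfect matching, so the determinant is $\pm1$. Finally, $(\mathbf Bg)(\alpha)=\mathbf B(\alpha)g(\alpha)$ takes every value in $\Fq^J$, because $\mathbf Bg$ ranges over all of $\calP_M^J$. Hence $\mathbf B(\alpha)$ has rank $J$.\done

\subsection{General parameters $K,N,M,J$}
Let $c=JM(N-J)$, and define
\[
u_j=c(N-M)^jM^{K-j}\ \ (1\le j\le K),\qquad u_0=\frac{Ju_1}{N-J},\qquad P=c(N-M)N^{K-1}.
\]
Each message consists of $R=NP/M$ polynomials, so $L=NP$. Suppose $W_k$ is desired.

\paragraph{Rows.}
For every nonempty $\calK\subset[1:K]\setminus\{k\}$, use $Nu_{|\calK|}/M$ \emph{mixed} rows of type $\calK$, each with $M$ plain servers. Also use $Nu_1/(N-J)$ \emph{pure} rows, each with $J$ plain servers. Each of these counts is a multiple of $N$. Within each batch of $N$ rows, let the plain set run through the $N$ cyclic intervals of servers of the required length.

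Each server is then plain in $u_{|\calK|}$ rows of type $\calK$ and loaded in $u_{|\calK|+1}$ of them. It is plain in $u_0$ pure rows and loaded in $u_1$ of them. In total, each server is loaded
$\sum_{j=0}^{K-1}\binom{K-1}ju_{j+1}=P$
times. A given undesired message belongs to the type of
$\sum_{j=1}^{K-1}\binom{K-2}{j-1}Nu_j/M=P$
rows. The total numbers of mixed and pure rows are
\[
n_{\rm m}=cN(N^{K-1}-M^{K-1}),\qquad n_{\rm p}=\frac{cN(N-M)M^{K-1}}{N-J}.
\]

\paragraph{Mixing.}
The randomness consists of $R'=\frac MJn_{\rm m}+n_{\rm p}$ polynomials. The user draws $\mathbf U_1,\dots,\mathbf U_K\in GL_R$ and $\mathbf V\in GL_{R'}$ uniformly and independently. It applies $\mathbf U_\ell$ to the list of polynomials of $W_\ell$, and $\mathbf V$ to the list of random polynomials. From now on, ``polynomial'' refers to an entry of these transformed lists.

\paragraph{Row polynomials.}
The row polynomial of a pure row is a fresh random polynomial. Divide the mixed rows into groups of $J$. Each group takes a vector $g$ of $M$ fresh random polynomials and gives one entry of $\mathbf Bg$ to each of its rows. The row polynomial of a row of type $\calK$ is this entry plus one fresh polynomial of $W_\ell$ for each $\ell\in\calK$. There are enough message polynomials, since $P\le R$.

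\paragraph{Desired symbols.}
Write the sequence $1,\dots,N$ a total of $P$ times, and cut the result into $R$ consecutive blocks of length $M$. Assign the $i$-th polynomial of $W_k$ to the $M$ distinct servers in block $i$. Each server receives $P$ distinct polynomials. It adds the value of one of them in each row where it is loaded.

\paragraph{Queries.}
Every symbol requested from server $n$ is a linear combination of its stored values. The query lists the coefficient vectors of these combinations, sorted by the set of messages involved. It does not reveal the rows.

\medskip\noindent{\bf Correctness:}
A mixed row has its row polynomial in $\calP_M$, and a pure row has it in $\calP_J$. In both cases the plain servers determine it, and subtracting it exposes the desired symbols. The user obtains $M$ values of each polynomial of $W_k$, interpolates, and inverts $\mathbf U_k$.

\medskip\noindent{\bf Data privacy:}
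Fix $F$ and $W$. By Lemma~\ref{lem:B}, the row polynomials are independent and uniform in their respective spaces. So they are independent of $W$ given $F$. The answers are a function of the row polynomials, $W_k$ and $F$. This proves \eqref{eq:dp}.

\medskip\noindent{\bf User privacy:}
For every subset $\calK\subset[1:K]$, including the empty one, server $n$ is asked for exactly $u_{|\calK|}$ symbols that involve the messages in $\calK$ and no others. These counts do not depend on $k$.

For each $\ell$, the nonzero coefficient vectors of $W_\ell$ in the query are $P$ distinct rows of $\mathbf U_\ell$. They form a uniformly random $P\times R$ matrix of rank $P$.

The noise coefficients form the matrix $\mathbf N_n\mathbf V$. Up to row order, $\mathbf N_n$ is block diagonal, with a block $\mathbf B(\alpha_n)$ for each group and a block $1$ for each pure row. It has full row rank by Lemma~\ref{lem:B}. So $\mathbf N_n\mathbf V$ is uniform among the full-row-rank matrices of its size.

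These $K+1$ matrices are independent, and their laws do not depend on $k$. This proves \eqref{eq:up}.

\medskip\noindent{\bf Rate and randomness:}
The download is $N(n_{\rm m}+n_{\rm p})$, and $L=cN^K(N-M)$. Their ratio is the right side of \eqref{eq:mix}. Also $L=(N-M)n_{\rm m}+(N-J)n_{\rm p}$, while $H(S)=JR'=Mn_{\rm m}+Jn_{\rm p}$. So $H(S)$ equals the download minus $L$, which gives $\rho=\frac1C-1$.

\section{Achievability when $J\ge M$}\label{sec:ach2}
In this regime $\calP_M\subset\calP_J$, and the scheme of \cite{WS} works with the larger noise code. Let each message have $R=N(N-J)$ polynomials, and let $f$ be the vector of all $KR$ message polynomials. Use $NM$ rows, each with $J$ plain servers chosen cyclically. Each server is loaded $P=M(N-J)$ times, and $NP=MR=L$. Assign the desired polynomials to loaded positions as in Section~\ref{sec:ach1}.

For row $i$, the user draws an independent uniform $h_i\in\Fq^{KR}$. It sends $h_i$ to each plain server. To each loaded server it sends $h_i$ plus the unit vector that selects the assigned polynomial. Server $n$ applies the vector it received to $f(\alpha_n)$ and adds $g_i(\alpha_n)$, where $g_i$ is the $i$-th random polynomial.

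Each server sees independent uniform vectors, so \eqref{eq:up} holds. The row polynomials $g_i+\langle h_i,f\rangle$ are independent and uniform in $\calP_J$. Correctness and data privacy follow as before. The download is $N^2M$ and $H(S)=JNM$. Thus the rate is $1-\frac JN$ and $\rho=\frac J{N-J}$.

\section{Achievability for Uncoded Storage, Paths and Cycles}\label{sec:ach3}
\subsection{From PIR to SPIR}
Downloading symbols of noise alone is a device already used in \cite{MU}. The next lemma shows that such symbols are needed only to cover what a single server reveals about the desired message.

\begin{lemma}\label{lem:mask}
Consider a user-private scheme without common randomness. Suppose that for every $k$ and every value of $F$:
\begin{itemize}
\item server $n$ returns $\ell_n$ linear functions of $W$;
\item $W_k$ is a linear function of the answers;
\item at most $s_n$ independent linear functions of $W_k$ lie in the span of the answer of server $n$.
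\end{itemize}
Let $e_1,\dots,e_N\ge0$ be integers with $\sum_{m\ne n}e_m\ge s_n$ for all $n$. Then there is an SPIR scheme with replicated randomness that downloads $D'=\sum_n(\ell_n+e_n)$ symbols and has $H(S)=D'-L$.
\end{lemma}
\pf Fix $k$ and $F$. Let $a$ be the vector of all answers, and write $W_k=\mathbf\Lambda a$. Let $Y$ be the row space of $\mathbf\Lambda$, which has dimension $L$. Let $Y_n\subset Y$ consist of the vectors supported on the coordinates of server $n$. The map $y\mapsto ya$ sends $Y$ injectively to linear functions of $W_k$, so $\dim Y_n\le s_n$. The sum of the $Y_n$ is direct, because their supports are disjoint.

Give server $n$ an additional $e_n$ coordinates, and extend $a$ by zeros there. Choose a linear map $\psi$ from $Y$ to the new coordinates that sends each $Y_n$ injectively into the new coordinates of the servers other than $n$. This is possible by directness and the hypothesis on the $e_m$. Put $Y'=\{(y,\psi(y)):y\in Y\}$.

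No nonzero vector of $Y'$ is supported on a single server $n$. Indeed, such a vector has $y\in Y_n$. Then $\psi(y)$ is supported both on and off server $n$, so $\psi(y)=0$ and hence $y=0$.

Let the columns of a $D'\times(D'-L)$ matrix $\mathbf G$ be a basis of $(Y')^\perp$, and let $\mathbf G_n$ be its rows for server $n$. A linear dependence among these rows would be a vector of $Y'$ supported on server $n$. So $\mathbf G_n$ has full row rank.

Take $S$ uniform on $\Fq^{D'-L}$. The user draws a fresh uniform $\mathbf V\in GL_{D'-L}$ and appends $\mathbf G_n\mathbf V$ to the query of server $n$. That server adds $\mathbf G_n\mathbf VS$ to its answer. For every $k$ and $F$, the appended matrix is uniform among the full-row-rank matrices of its size. User privacy is therefore preserved.

Let $\mathbf\Lambda'$ be obtained by extending each row $y$ of $\mathbf\Lambda$ to $(y,\psi(y))$. Given the messages and all of the user's randomness, the new answer vector is uniform on $\{x:\mathbf\Lambda'x=W_k\}$. It determines $W_k$, and its law does not depend on $W_{\bar k}$.\done

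\subsection{Uncoded storage}
We use the PIR scheme of \cite{SJ} for $t$ replicated servers and messages of length $t^K$. Each server returns $1+t+\cdots+t^{K-1}$ sums of message symbols, and decoding is linear. No symbol occurs twice in the answer of one server. Exactly one sum per server involves only the desired message. Hence one server's answer spans only one independent function of that message. For $t=1$, the scheme downloads all $K$ symbols.

As in \cite{AKT}, split each message equally among the $t$-subsets of servers, and store each part on its subset. This meets $\mu=t/N$. Run the scheme $N-1$ times on each subset, with fresh symbols and independent randomness. Then
\[
L=(N-1)\binom Ntt^K,\qquad s_n=(N-1)\binom{N-1}{t-1}.
\]
Apply Lemma~\ref{lem:mask} with $e_n=\binom{N-1}{t-1}$. The additional download is $t\binom Nt=L/((N-1)t^{K-1})$, so the total is $\varphi(t)L$. For other values of $\mu$, divide the messages between two consecutive values of $t$, taking a limit if $\mu$ is irrational.

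\subsection{Paths and cycles}
The underlying PIR schemes are in the style of \cite{kong,BUcycle}.

For the path, let $L=2$. For each $\ell$, the user independently picks one of the two symbols of $W_\ell$ uniformly at random. Call it $x_\ell$, and call the other $x'_\ell$. Server $n$ returns $x_n-x_{n-1}$, where $x_0=x_N=0$. The one exception is that server $k+1$ uses $x'_k$ in place of $x_k$. Each server sees independent uniform indices. The first $k$ answers sum to $x_k$, and the remaining answers sum to $-x'_k$.

The answer of an interior server involves two messages. So we may take $s_1=s_N=1$ and $s_n=0$ otherwise. Apply Lemma~\ref{lem:mask} with $e_2=1$ and all other $e_n=0$. The download is $N+1$, and the rate is $\frac2{N+1}$.

For the cycle, cut it at a server $m$. This gives a path with $N+1$ vertices whose two ends are both played by $m$. Run the PIR scheme above on this path. Server $m$ sees independent uniform indices for two different messages, so privacy still holds. Do this $N-1$ times for every $m$, on fresh symbols.

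Now $L=2N(N-1)$, the download is $(N-1)N(N+1)$, and $s_n=N-1$. Lemma~\ref{lem:mask} with all $e_n=1$ gives download $N^3$ and rate $\frac{2(N-1)}{N^2}$.

\section{Converse}
We first prove bounds that hold for any storage. Define
\[
\Delta=\max_kH(A^{[k]}\mid F).
\]
Then $D\ge\Delta$. By \eqref{eq:dp}, $I(W;A^{[k]}\mid F)=I(W_k;A^{[k]}\mid W_{\bar k},F)\le L$. Hence $H(S)\ge H(A^{[k]}\mid W,F)\ge H(A^{[k]}\mid F)-L$ for every $k$, and so
\begin{equation}\label{eq:two}
D\ge\Delta,\qquad H(S)\ge\Delta-L.
\end{equation}
It therefore suffices to prove $\Delta\ge L/C-o(L)$ in each setting. Together with Sections~\ref{sec:ach1}--\ref{sec:ach3}, this gives all four theorems.

The next lemma collects standard steps \cite{SJ,BUcoded,AKT}.

\begin{lemma}\label{lem:basic}
Let $G$ be a function of $(W,S)$. Then $h_n(G):=H(A_n^{[k]}\mid G,F)$ does not depend on $k$, and it equals $d_n$ when $G$ is constant. Moreover,
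\begin{equation}\label{eq:decode}
\sum_nh_n(G)\ \ge\ H(W_k\mid G)+H(A^{[k]}\mid G,W_k,F)-o(L).
\end{equation}
If $G$ determines $S$, then for distinct servers $n_1,\dots,n_m$,
\begin{equation}\label{eq:chain}
H(A^{[k]}\mid G,F)\ \ge\ \sum_{i=1}^mh_{n_i}(G,Z_{n_1},\dots,Z_{n_{i-1}}).
\end{equation}
\end{lemma}
\pf Since $F$ is independent of $(W,S)$, the entropy of $A_n^{[k]}$ given $G$ and $F=f$ depends only on the value of $Q_n^{[k]}$. The first claims follow from \eqref{eq:up}.

For \eqref{eq:decode}, the left side is at least
\[
H(A^{[k]}\mid G,F)=I(W_k;A^{[k]}\mid G,F)+H(A^{[k]}\mid G,W_k,F).
\]
By \eqref{eq:corr}, the mutual information is at least $H(W_k\mid G)-o(L)$.

For \eqref{eq:chain}, use the chain rule and note that $(Z_n,S,F)$ determines $A_n^{[k]}$.\done

The main lemma sets aside a group of answers that carry no information, and then counts the interference that remains. A split of this kind is used for eavesdropped servers in \cite{WSSeav}. Here no eavesdropper is present, and the group is supplied by the independence of the shares.

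\begin{lemma}\label{lem:master}
Let $\calJ$ be a single server, or a set of servers whose shares $S_n$ are mutually independent. Then for every $k$,
\begin{equation}\label{eq:master}
\Delta\ \ge\ L+\sum_{n\in\calJ}d_n+H(A^{[k]}\mid W_k,Z_\calJ,S,F)-o(L).
\end{equation}
\end{lemma}
\pf We first show that a single answer is almost independent of $W$. By Lemma~\ref{lem:basic}, the desired index may be chosen separately in each of the following two terms:
\[
d_n-h_n(W)=I(A_n^{[2]};W_1\mid F)+I(A_n^{[1]};W_{\bar1}\mid W_1,F).
\]
The first term is zero by \eqref{eq:dp}. The second is at most
\[
I(A^{[1]},W_1;W_{\bar1}\mid F)\le I(A^{[1]};W_{\bar1}\mid F)+H(W_1\mid A^{[1]},F)=o(L).
\]

Given $(W,F)$, the answers from $\calJ$ are functions of independent shares. Therefore
\begin{equation}\label{eq:J}
H(A^{[k]}_\calJ\mid W_k,F)\ge H(A^{[k]}_\calJ\mid W,F)=\sum_{n\in\calJ}h_n(W)\ge\sum_{n\in\calJ}d_n-o(L).
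\end{equation}
By \eqref{eq:corr} and the chain rule,
\begin{equation}\label{eq:split}
H(A^{[k]}\mid F)\ge L-o(L)+H(A^{[k]}_\calJ\mid W_k,F)+H(A^{[k]}\mid A^{[k]}_\calJ,W_k,F).
\end{equation}
Since $(Z_\calJ,S,F)$ determines $A_\calJ^{[k]}$, the last term is at least $H(A^{[k]}\mid W_k,Z_\calJ,S,F)$. Substituting \eqref{eq:J} finishes the proof.\done

\subsection{The proof for MDS storage}
Let $G_j=(W_{[1:j]},S)$ and $x_j=\sum_nh_n(G_j)$, so that $x_K=0$. Given $G_j$, the contents $Z_n$ of any $M$ servers are mutually independent. Hence
\begin{equation}\label{eq:indep}
h_n(G_j,Z_\calN)=h_n(G_j)\qquad\text{whenever } n\notin\calN\text{ and }|\calN|<M.
\end{equation}
Apply \eqref{eq:chain} to $M$ servers, use \eqref{eq:indep}, and average over the choice of servers. This gives $H(A^{[k]}\mid G_j,F)\ge\frac MNx_j$ for every $k$. Now \eqref{eq:decode} with $G=G_j$ and $k=j+1$ yields
\[
x_j\ge L+\tfrac MNx_{j+1}-o(L),\qquad 1\le j\le K-1.
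\]
Iterating, as in \cite{BUcoded}, we obtain
\begin{equation}\label{eq:x1}
x_1\ge L\left(1+\tfrac MN+\cdots+\left(\tfrac MN\right)^{K-2}\right)-o(L).
\end{equation}

The shares of any set $\calJ$ of $J$ servers are independent, so Lemma~\ref{lem:master} applies. Take $k=1$. Bound the entropy term in \eqref{eq:master} by applying \eqref{eq:chain} to $(M-J)^+$ servers outside $\calJ$, and then use \eqref{eq:indep}. Averaging over $\calJ$ and over these servers gives
\[
\Delta\ge L+\frac JND+\frac{(M-J)^+}Nx_1-o(L).
\]
With $D\ge\Delta$ and \eqref{eq:x1}, this becomes
\[
\left(1-\tfrac JN\right)\Delta\ge L\left(1+\tfrac{(M-J)^+}N\left(1+\tfrac MN+\cdots+\left(\tfrac MN\right)^{K-2}\right)\right)-o(L).
\]
Thus $\Delta\ge L/C-o(L)$ in both regimes. The argument used only the $M$-wise independence of the message shares and the $J$-wise independence of the randomness shares.

\begin{remark}\label{rem:eav}
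We justify Observation~\ref{obs:eav}. In Sections~\ref{sec:ach1} and \ref{sec:ach2}, the noise in each answer is a full-rank image of that server's share. With $J=E$, any $E$ answers are therefore uniform given $(W,F)$, and the schemes are secure.

For the converse, let $|\calE|=E$. Given $Q^{[1]}_\calE$, the pair $(A^{[1]}_\calE,W)$ is independent of $F$. So security gives $H(A^{[1]}_\calE\mid W_1,F)=H(A^{[1]}_\calE\mid F)$. By Han's inequality \cite{CT}, the average of this quantity over $\calE$ is at least $\frac ENH(A^{[1]}\mid F)$. Use this in \eqref{eq:split} in place of \eqref{eq:J}, which was the only step toward the rate bound that needed \eqref{eq:dp}. The argument above then gives $H(A^{[1]}\mid F)\ge L/C-o(L)$ with $J=E$.
\end{remark}

\subsection{The proof for uncoded storage}
We combine Lemma~\ref{lem:master} with the averaging method of \cite{AKT}. Let $y_t$ be the fraction of the $KL$ message symbols that are stored on exactly $t$ servers. Then $\sum_ty_t=1$ and $\sum_tty_t\le\mu N$. Put
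\[
p_{i,t}=\binom{N-i}t\Big/\binom Nt.
\]
This is the probability that a random set of $i$ servers misses a given set of $t$ servers.

For $0\le i\le N-1$ and $1\le j\le K$, let $v_{i,j}$ be the average of $h_n(W_\calK,Z_\calN,S)$ over all $\calK,\calN,n$ with $|\calK|=j$, $|\calN|=i$ and $n\notin\calN$. Put $V_{i,j}=\sum_{i'=i}^{N-1}v_{i',j}$. Apply \eqref{eq:chain} with a random order of the servers outside $\calN$. It shows that the average of $H(A^{[k]}\mid W_\calK,Z_\calN,S,F)$ over $\calK$ and $\calN$ is at least $V_{i,j}$, however $k$ is chosen.

Next take $G=(W_\calK,Z_\calN,S)$ and $k\notin\calK$ in \eqref{eq:decode}. The terms with $n\in\calN$ vanish, and $H(W_k\mid G)$ is the number of symbols of $W_k$ not stored in $\calN$. Averaging over $\calK$, $k$ and $\calN$ gives, for $j<K$,
\begin{equation}\label{eq:rec}
(N-i)\,v_{i,j}\ge L\sum_ty_tp_{i,t}+V_{i,j+1}-o(L).
\end{equation}

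We claim that
\begin{equation}\label{eq:V}
V_{i,j}\ge L\sum_ty_tp_{i,t}\left(\frac1t+\cdots+\frac1{t^{K-j}}\right)-o(L).
\end{equation}
For $j=K$ the inner sum is empty and the claim is trivial. Suppose it holds for $j+1$. Substitute it into \eqref{eq:rec} with $i'$ in place of $i$, divide by $N-i'$, and sum over $i'\ge i$. The claim for $j$ follows from the identity
\[
\sum_{i'=i}^{N-1}\frac1{N-i'}\binom{N-i'}t=\frac1t\sum_{i'=i}^{N-1}\binom{N-i'-1}{t-1}=\frac1t\binom{N-i}t.
\]

Now average \eqref{eq:master} over $k$ and over $\calJ=\{n\}$. This gives $\Delta\ge L+D/N+V_{1,1}-o(L)$. Using $D\ge\Delta$, \eqref{eq:V} and $p_{1,t}=1-t/N$, we obtain
\[
\frac\Delta L\ge\sum_ty_t\,\frac{N+(N-t)\left(\frac1t+\cdots+\frac1{t^{K-1}}\right)}{N-1}-o(1)=\sum_ty_t\,\varphi(t)-o(1).
\]
The function $\varphi$ is convex and decreasing, and so is its piecewise linear interpolation $\bar\varphi$ between integers. By Jensen's inequality, $\sum_ty_t\varphi(t)\ge\bar\varphi(\mu N)$, as required.

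\subsection{The proof for paths and cycles}
Let $\beta_k=h_k(W_{\bar k},S)$ and $\gamma_k=h_{k+1}(W_{\bar k},S)$. Only servers $k$ and $k+1$ store $W_k$, so \eqref{eq:decode} gives
\begin{equation}\label{eq:edge}
\beta_k+\gamma_k\ge L-o(L).
\end{equation}

For the path, use \eqref{eq:master} with $\calJ=\{1\}$ and $k=1$. Apply \eqref{eq:chain} to the servers $2,\dots,N-1$ in this order. The conditioning for server $m$ does not include $W_m$, so its term is at least $\beta_m$. Since also $d_1\ge\beta_1$,
\[
\Delta\ge L+\sum_{m=1}^{N-1}\beta_m-o(L).
\]
The same argument from the other end of the path gives $\Delta\ge L+\sum_{m=1}^{N-1}\gamma_m-o(L)$. Adding the two bounds and using \eqref{eq:edge}, we get $2\Delta\ge(N+1)L-o(L)$.

For the cycle, the bound is due to \cite{MU}, and we include its short derivation. Use \eqref{eq:master} with $\calJ=\{n\}$ and $k=n$. Apply \eqref{eq:chain} once in each direction around the cycle. The entropy term is then at least $\sum_{m\ne n-1,n}\beta_m$, and also at least $\sum_{m\ne n-1,n}\gamma_m$. By \eqref{eq:edge}, it is at least $(N-2)L/2-o(L)$. Hence $\Delta\ge d_n+NL/2-o(L)$. Averaging over $n$ and using $D\ge\Delta$ gives $\Delta\ge\frac{N^2}{2(N-1)}L-o(L)$.

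\section{Conclusions}
We have determined the SPIR capacity and the minimum common randomness for MDS-coded messages and randomness of any two dimensions. We have done the same for replicated randomness with uncoded, path and cycle storage. In all these settings, data privacy raises the download only because of the desired symbols that a single server would otherwise reveal, or because the randomness code has larger dimension than the message code.

Several questions remain. Our MDS schemes use Reed--Solomon codes with common evaluation points. For a prescribed pair of unrelated MDS codes, \eqref{eq:main} is still an upper bound, but we have not shown that it is attained. Lemma~\ref{lem:mask} applies to every graph, although an exact answer for general graphs appears to require their PIR capacity, which is unknown. Finally, colluding servers can compare their noise coefficients, so the mismatched problem with collusion will need a different way of hiding them.

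\end{document}
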